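\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Dark photon dark matter from weakly coupled,\\ fragmented axion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oscillating axion can convert into dark photon dark matter. Delaying the oscillations lowers the required coupling $\alpha$, but it also lets the axion fragment through self-resonance, after which efficient production has been found only for $\alpha\gtrsim2$. We show analytically, within kinetic theory, that fragmentation imposes no such floor. For any flattened potential and any spectrum of fragments, a sum rule bounds the dark photon growth rate from below in terms of the single average $\av{\phi V'(\phi)}$. Production is efficient above an explicit coupling $\alpha_c$, even when every oscillon is individually stable. Including backreaction and inverse decays, the surviving fraction of initially nonrelativistic axions is at most $(\alpha_c/\alpha)^\nu$, with $\nu=27/43$ for free waves. If the fragments behave as matter soon after oscillations begin, then $\alpha_c\simeq80\,(H_{\rm osc}/m_\phi)^{1/2}$. This is $10^{-2}$ for an exponential plateau with misalignment $25f_\phi$, so that no enhancement of the anomalous coupling is needed. For cold fragments we also find the sharp threshold, which lies an order of magnitude below the coupling required by a homogeneous field.
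\end{abstract}

\section{Introduction}

Ultralight dark photons are a simple candidate for dark matter (DM), and their polarization distinguishes them from scalars in laboratory and astrophysical searches~\cite{Caputo}. Their abundance is harder to explain. Inflationary fluctuations of a minimally coupled vector suffice only for masses $m_X\gtrsim10^{-5}\,$eV~\cite{Graham}. Lighter dark photons can be produced by an oscillating axion~\cite{Agrawal,Co}, but the usual mechanism needs a dimensionless coupling $\alpha\gg1$. A perturbative anomaly gives $\alpha<1/2\pi$ unless an enhancement, such as clockwork, is added.

Kitajima and Takahashi~\cite{KT} observed that the resonant gain scales as $\alpha^2m_\phi/H_{\rm osc}$, where $m_\phi$ is the axion mass and $H_{\rm osc}$ is the Hubble rate when oscillations begin. A late onset can therefore compensate for a small coupling (see also ref.~\cite{CW}). Their calculation keeps the axion homogeneous and omits backreaction, and they left the final abundances open. Zhang et al.~\cite{Zhang} obtained the delay from a flattened potential and included the axion self-resonance that accompanies it. In their lattice simulations, self-resonance destroys the homogeneous field, and production continues inside oscillons if $\alpha\gtrsim2$. This is the condition for a dark photon to be amplified before it leaves one oscillon~\cite{HS}. They found a substantial DM fraction for $m_X/m_\phi\gtrsim10^{-3}$, with a coupling that again requires an enhancement.

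A dark photon that leaves one fragment goes on to cross many others. Such collective amplification is known for diffuse axion clouds without cosmic expansion, where its rate is quadratic in the coupling~\cite{Tkachev,LPT,ST}. To use it in the early universe one must control the redshift, the inverse decays and the poorly known spectrum of the fragments. We do so here and obtain three results.

First, the momentum-integrated growth rate has a lower bound that does not depend on the spectrum. The small-coupling scaling of ref.~\cite{KT} therefore survives self-resonance, and the condition $\alpha\gtrsim2$ is removed. Second, the bound extends through the nonlinear stage and limits the number of surviving axions. This limit tends to zero as the delay grows, which also removes the fixed lower limit on $m_X/m_\phi$. Third, cold fragments are more unstable than a homogeneous field. They need a resonant optical depth greater than $1$, whereas the homogeneous field needs about $100$. All three results follow from the leading-order kinetic equation. We perform no simulations, and the epoch at which the fragments start to behave as matter is an input.

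Section~\ref{sec:model} sets up the model and the kinetic equation. Section~\ref{sec:general} derives the general bound and the relic abundances, and section~\ref{sec:cold} treats cold fragments. We conclude in section~\ref{sec:disc}. We set $c=\hbar=1$, use the signature $(-,+,+,+)$, and take all momenta and gradients to be physical.

\section{Model and kinetic setup}
\label{sec:model}

Writing $m\equiv m_\phi$ and $f\equiv f_\phi$, we take
\begin{equation}
\mathcal L=-\frac12(\partial\phi)^2-V(\phi)-\frac14X_{\mu\nu}X^{\mu\nu}-\frac{m_X^2}{2}X_\mu X^\mu-\frac g4\,\phi X_{\mu\nu}\widetilde X^{\mu\nu},\qquad g=\frac\alpha f,
\end{equation}
in a radiation-dominated universe. The potential has $V(0)=0$ and $V''(0)=m^2$, and is flattened in the sense that
\begin{equation}
\label{flat}
0\le V'(\phi)/\phi\le m^2 .
\end{equation}
Two examples are the potential of ref.~\cite{Zhang} and an exponential plateau of the same height,
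\begin{equation}
\label{pots}
V_{\rm I}=\frac{m^2f^2\phi^2}{2f^2+\phi^2},\qquad V_{\rm II}=m^2f^2\tanh^2\frac{\phi}{\sqrt2f}.
\end{equation}
We work at leading order in $m_X/m$, so the dark photons are effectively massless when they react. The calculation starts at a time $t_*$ after fragmentation. At that time $a=1$, the Hubble rate is $H_*$, and the energy density of the two fields is $\rho_*$. The dark photons may be in their vacuum state.

The fragmented field is statistically homogeneous and isotropic, but need not be Gaussian. Its slowly varying spectral density $S\ge0$ is defined by
\begin{equation}
\av{\phi(t+t',\mathbf x)\phi(t,\mathbf 0)}=\int\frac{d\Omega\,d^3P}{(2\pi)^4}\,S(\Omega,P;t)\,\e^{-i\Omega t'+i\mathbf P\cdot\mathbf x},
\end{equation}
and is even in $\Omega$. For a function $F$ of the invariant $s=\Omega^2-P^2$ we write
\begin{equation}
\label{bracket}
[F]\equiv\int\frac{d\Omega\,d^3P}{(2\pi)^4}\,SF=\frac1{2\pi^3}\int_0^\infty\! d\Omega\int_0^\infty\! P^2dP\,SF .
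\end{equation}
Free waves have $s=m^2$, while oscillons contain a range of $s$ that includes negative values. At leading order in $H/m$ and $\alpha$, the field equation is $\Box\phi=V'(\phi)$. The Fourier transform of $V'$ is thus $s$ times that of $\phi$. Together with eq.~\eqref{flat}, this gives the sum rules
\begin{equation}
\label{sumrules}
[s]=\av{\phi V'},\qquad [s^2]=\av{V'^2}\le m^2\av{\phi V'} .
\end{equation}
They hold to all orders in the self-interaction.

Let $n(k)$ be the dark photon occupation number per helicity, and put $N=n+\frac12$ and $N'=N(k')$. The kinetic equation, derived in appendix~\ref{app:kin}, is
\begin{equation}
\label{kinetic}
(\partial_t-Hk\,\partial_k)N=\frac1{k^2}\int_0^\infty\! dk'\,\big\{K_+(N+N')+K_-(N'-N)\big\}-\sigma n ,
\end{equation}
where
\begin{align}
\label{kernels}
K_\pm(k,k')&=\frac{g^2}{64\pi^2}\int_{|k-k'|}^{k+k'}P\,dP\;s^2S\,\Big|_{\Omega=k\pm k'},\\
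\label{sigma}
\sigma(k)&=\frac{g^2m^4}{64\pi k^2}\int_{m^2/4k}^\infty dk'\,n(k') .
\end{align}
The symmetric, nonnegative kernels $K_+$ and $K_-$ describe pair creation and scattering, and $\sigma$ describes inverse decay. The number and energy densities are $n_X=\pi^{-2}\int k^2n\,dk$ and $\rho_X=\pi^{-2}\int k^3n\,dk$. We leave the time dependence of $S$ unspecified, so that it includes backreaction.

Equation~\eqref{kinetic} requires the amplification in each fragment to be small. For oscillons of amplitude $\sim f$ and radius a few times $m^{-1}$, this means $\alpha\ll1$. For waves of typical speed $v$, we require the growth rate $g^2\rho_\phi/(mv)$ and the band-crossing rate $H/v$ to be small compared with the dephasing rate $mv^2$:
\begin{equation}
\label{valid}
\frac{\alpha^2\rho_\phi}{m^2f^2}\ll v^3,\qquad \frac Hm\ll v^3 .
\end{equation}
These conditions improve at weak coupling and long delay. Equation~\eqref{sigma} uses the vacuum mass shell of the axion, so $t_*$ must be late enough that $|\phi|\ll f$ in most of the volume.

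For the abundances we use two properties of the averaged axion density and pressure,
\begin{equation}
\label{chi}
p_\phi\ge0,\qquad \av{\phi V'}\ge\chi\,(\rho_\phi-3p_\phi),
\end{equation}
with a constant $\chi>0$. Free waves of any momentum satisfy them with $\chi=1$. More generally, the first sum rule reads $\av{\phi V'}=\av{\dot\phi^2-(\nabla\phi)^2}$, or
\begin{equation}
\label{virial}
\av{\phi V'}=\rho_\phi+p_\phi-\tfrac83\rho_{\rm grad},\qquad \rho_{\rm grad}=\tfrac12\av{(\nabla\phi)^2}.
\end{equation}
A localized periodic solution at rest has zero integrated, time-averaged pressure. An oscillon of mass $M$ and gradient energy $E_{\rm grad}$ therefore has $\chi=1-8E_{\rm grad}/3M$. A boost leaves this ratio of Lorentz scalars unchanged and adds positive pressure. Hence eq.~\eqref{chi} holds for a dilute mixture of waves and oscillons, with the smallest $\chi$ of its components.

We use $\chi=1/2$ in numerical examples. It is enough that $E_{\rm grad}\le3M/16$. It is also enough that $|\phi|\le f$, because $\rho_\phi-3p_\phi=\av{4V-\phi V'}$ and both potentials in eq.~\eqref{pots} obey $\phi V'\ge\frac12(4V-\phi V')$ in that range.

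\section{Dark photon production from a fragmented field}
\label{sec:general}

\subsection{Instability analysis}

Without knowing $S$ we cannot identify the fastest-growing mode. We instead follow an average of the logarithm of the occupation number, a standard device for equations with positive kernels~\cite{DV}:
\begin{equation}
\Phi(t)=\frac1\kappa\int_0^\kappa dk\,\ln\big(1+2n(k)\big),\qquad \kappa=\frac m{\sqrt2}.
\end{equation}
The available energy limits this quantity. With $x=k/\kappa$, concavity of the logarithm and $\rho_X\le\rho_*$ give
\begin{equation}
\label{L}
0\le\Phi=3+\int_0^1dx\,\ln\!\big(x^3(1+2n)\big)\le L\equiv3+\ln\Big(\frac14+\frac{8\pi^2\rho_*}{m^4}\Big).
\end{equation}
For ultralight fields, $L\simeq2\ln(f/m)$ is about $100$--$200$. We now show that, for every spectrum obeying eq.~\eqref{sumrules},
\begin{equation}
\label{master}
\boxed{\;\frac1a\frac{d(a\Phi)}{dt}\ge\frac{\pi g^2}{16\kappa}\Big(\av{\phi V'}-\frac{32}{27}\rho_X\Big).\;}
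\end{equation}
Divide eq.~\eqref{kinetic} by $N$ and integrate over $0<k<\kappa$. There are three contributions to $\kappa\dot\Phi$.

\paragraph{Redshift.} Integration by parts gives
\begin{equation}
\label{redshift}
H\int_0^\kappa dk\,k\,\partial_k\ln 2N=H\kappa\big(\ln2N(\kappa)-\Phi\big)\ge-H\kappa\Phi .
\end{equation}

\paragraph{Pair creation and scattering.} Let $\psi(k)=1/k$ for $k<\kappa$ and $\psi=0$ otherwise, and write $\psi'=\psi(k')$. The contribution is
\begin{equation}
I=\iint dk\,dk'\,\psi^2\Big\{K_+\Big(1+\frac{N'}N\Big)+K_-\Big(\frac{N'}N-1\Big)\Big\}.
\end{equation}
In the first term we drop $N'/N>0$. In the second we combine the points $(k,k')$ and $(k',k)$. For $k'>k$ we have $0\le\psi'\le\psi$, so
\begin{equation}
\psi^2\frac{N'}N+\psi'^2\frac N{N'}-\psi^2-\psi'^2\ge-(\psi-\psi')^2\ge-(\psi^2-\psi'^2).
\end{equation}
It follows that
\begin{equation}
I\ge\iint dk\,dk'\,K_+\psi^2-\iint_{k'>k}dk\,dk'\,K_-(\psi^2-\psi'^2),
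\end{equation}
in which the occupation numbers no longer appear.

Insert eq.~\eqref{kernels} and integrate over $k$ at fixed $\Omega>0$ and $P$. Define $k_1=|\Omega-P|/2$ and $k_2=(\Omega+P)/2$, so that $4k_1k_2=|s|$. Pair creation has $s>0$ and $k_1<k<k_2$. Scattering has $s<0$, $k'=k+\Omega$ and $k>k_1$, and
\[
\int_{k_1}^\infty dk\,\big(\psi^2(k)-\psi^2(k+\Omega)\big)=\int_{k_1}^{k_2}dk\,\psi^2(k).
\]
The two terms therefore combine into
\begin{equation}
\label{IW}
I\ge\frac{g^2}{64\pi^2}\int_0^\infty\! d\Omega\int_0^\infty\! P\,dP\;S\,W,\qquad W=s|s|\int_{k_1}^{k_2}dk\,\psi^2 .
\end{equation}
For all $\Omega,P>0$ the weight satisfies
\begin{equation}
\label{W}
W\ge4Ps\Big(1-\frac{s}{4\kappa^2}\Big),
\end{equation}
as the following four cases show.
\begin{enumerate}
\item If $s<0$, the integral in $W$ is at most $1/k_1-1/k_2=4\Omega/|s|$. Hence $W\ge4\Omega s\ge4Ps$.
\item If $s\ge4\kappa^2$, then $W\ge0$ and the right side of eq.~\eqref{W} is nonpositive.
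\item If $0<s<4\kappa^2$ and $k_2\le\kappa$, the integral equals $4P/s$. Hence $W=4Ps$.
\item If $0<s<4\kappa^2$ and $k_2>\kappa$, then $k_1=s/4k_2<s/4\kappa<\kappa$. The integral is $(1-k_1/\kappa)/k_1$, where $k_1/\kappa<s/4\kappa^2$ and $1/k_1=4k_2/s\ge4P/s$.
\end{enumerate}
The right side of eq.~\eqref{W} involves only the two moments in eq.~\eqref{sumrules}. Using eq.~\eqref{bracket} and $4\kappa^2=2m^2$, we find
\begin{equation}
\label{gain}
I\ge\frac{\pi g^2}8\Big([s]-\frac{[s^2]}{2m^2}\Big)\ge\frac{\pi g^2}{16}\av{\phi V'} .
\end{equation}

\paragraph{Inverse decay.} Since $n/N<1$, the loss is at most $\int_0^\kappa\sigma\,dk$. Exchange the two integrals and use $2x-1\le\frac{32}{27}x^3$, which holds for $x\ge0$ because the left side is the tangent at $x=3/4$. This gives
\begin{equation}
\label{loss}
\int_0^\kappa dk\,\sigma=\frac{g^2\kappa^3}{16\pi}\int_{\kappa/2}^\infty dk'\,n(k')\Big(\frac{2k'}\kappa-1\Big)\le\frac{\pi g^2}{16}\,\frac{32}{27}\,\rho_X .
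\end{equation}
Equations~\eqref{redshift}, \eqref{gain} and \eqref{loss} establish eq.~\eqref{master}.

\medskip
For comparison, a homogeneous harmonic axion has the Floquet exponent $\mu_k=\{\mu^2-(k-m/2)^2\}^{1/2}$ with $\mu^2=g^2\rho_\phi/8$. Its integrated growth rate is
\begin{equation}
\label{hom}
\int dk\;2\,{\rm Re}\,\mu_k=\frac{\pi g^2}8\rho_\phi=\frac{\pi g^2}8\av{\phi V'} .
\end{equation}
At fixed $\av{\phi V'}$, fragmentation can thus reduce the integrated rate by at most a factor of two, however much it lowers the peak rate.

Suppose now that the fragments redshift as matter and that backreaction is negligible. Then $\av{\phi V'}\ge\chi\rho_*a^{-3}$ and $H=H_*a^{-2}$, and eq.~\eqref{master} integrates to $\Phi\ge C\chi\,(\ln a)/a$, where $C=\pi g^2\rho_*/(16\kappa H_*)$. At $a=\e$ this exceeds the limit~\eqref{L} whenever $\alpha>\alpha_c$, with
\begin{equation}
\label{alphac}
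\boxed{\;\alpha_c^2=\frac{8\sqrt2\,\e}{\pi}\,\frac L\chi\,\frac{mf^2H_*}{\rho_*}\;}
\qquad\text{or}\qquad C\chi=\e L\,\frac{\alpha^2}{\alpha_c^2}.
\end{equation}
For $\alpha>\alpha_c$, vacuum fluctuations therefore grow until they backreact within one $\e$-fold of expansion.

\subsection{Relic abundance of axions and dark photons}

Backreaction alone does not guarantee a relic, since inverse decays could return the dark photons to the axion field. Energy lost to redshift, however, cannot be returned. Let $\rho$ and $p$ be the total density and pressure of the two fields, and define $u=a^3\rho/\rho_*$. We show that if $\alpha>\alpha_c$ and eq.~\eqref{chi} holds up to $a_f=\e\,(\alpha/\alpha_c)^{2-\nu}$, then
\begin{equation}
\label{depletion}
\boxed{\;u(a_f)\le\Big(\frac{\alpha_c}\alpha\Big)^{\nu},\qquad \nu=\frac{27\chi}{27\chi+16}.\;}
\end{equation}

Let $\ell=\ln a$. Energy conservation gives $du/d\ell=-3a^3p/\rho_*\le0$. The dark photon stress tensor is traceless and $p_\phi\ge0$, so
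\begin{equation}
\label{two}
\rho_\phi-3p_\phi=\frac{\rho_*}{a^3}\Big(u+\frac{du}{d\ell}\Big),\qquad \rho_X\le-\frac{\rho_*}{a^3}\frac{du}{d\ell}.
\end{equation}
Put $q=\chi/(\chi+\frac{32}{27})$ and $Z=q\,a\Phi/(C\chi)$. Equations~\eqref{master}, \eqref{chi} and \eqref{L} become
\begin{equation}
\frac{dZ}{d\ell}\ge qu+\frac{du}{d\ell},\qquad 0\le Z\le q\,\frac{\alpha_c^2}{\alpha^2}\,\e^{\ell-1}.
\end{equation}
The difference $w=u-Z$ obeys $w(0)\le1$ and $dw/d\ell\le-qu\le-qw$. Hence $w\le\e^{-q\ell}$.

Choose $\ell_1=\frac2{1+q}\ln(\alpha/\alpha_c)$, and write $u_1=\e^{-q\ell_1}$ and $u_f=u(\ell_1+1)$. Because $u$ is nonincreasing, integration over the last $\e$-fold gives $w(\ell_1+1)\le u_1-qu_f$. The upper bound on $Z$ gives $Z(\ell_1+1)\le qu_1$. Their sum is $u_f\le(1+q)u_1-qu_f$, so $u_f\le u_1$. This is eq.~\eqref{depletion}, since $2q/(1+q)=\nu$.

To turn this into particle abundances, we assume that after $t_*$ the axion number changes only through $\phi\leftrightarrow XX$ while those reactions are active. This is appropriate for a dilute gas of waves. For oscillons it neglects their slow radiation, and also the exchange of a bound quantum with a single dark photon, which needs Fourier components $P>\Omega$ of the profile. If the oscillons are short-lived, $t_*$ should be chosen after they have decayed. Then $a^3(n_\phi+n_X/2)=n_*$ is constant.

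Let $E_{\min}$ be the least energy per axion, and let $\zeta=\rho_*/(n_*E_{\min})$. For nonrelativistic waves and weakly bound oscillons, $\zeta\simeq1$. Since $\rho\ge E_{\min}n_\phi$ and $u$ never increases, the surviving fraction at all $a\ge a_f$ obeys
\begin{equation}
\label{eps}
\epsilon\equiv\frac{a^3n_\phi}{n_*}\le\zeta\Big(\frac{\alpha_c}\alpha\Big)^\nu .
\end{equation}
Every other axion has become a pair of dark photons.

The argument still applies when the earliest dark photons become nonrelativistic before $a_f$. In the definition of $u$, subtract the conserved rest energy $m_X(n_X+2n_\phi)$ from $\rho$. A dark photon of energy $\omega$ contributes $k^2/\omega\ge\omega-m_X$ to $3p$, so the first relation in eq.~\eqref{two} holds with $\ge$, which is all that we used. The second is needed only for the relativistic modes $k>\kappa/2$ that enter eq.~\eqref{loss}. For $\zeta=1$, the only change is $\rho_*\to(1-2m_X/m)\rho_*$ in eq.~\eqref{alphac}.

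The present-day abundances are
\begin{equation}
\label{relic}
\Omega_\phi=\epsilon\,\Omega_0,\qquad \Omega_X=\frac{2m_X}m(1-\epsilon)\,\Omega_0,
\end{equation}
where $\Omega_0$ is the axion abundance at zero coupling. Write $\rho_*=b\,m^2f^2a_{\rm osc}^3$, where $b\le1$ accounts for energy lost to redshift before $t_*$. For $\rho_*\simeq mn_*$, entropy conservation gives
\begin{equation}
\Omega_0h^2\simeq0.17\,b\Big(\frac m{10^{-5}\,{\rm eV}}\Big)^{1/2}\Big(\frac f{10^7\,{\rm GeV}}\Big)^2\Big(\frac{10^{-8}m}{H_{\rm osc}}\Big)^{3/2}\Big(\frac{10.75}{g_*}\Big)^{1/4},
\end{equation}
with $g_*$ the number of relativistic degrees of freedom at onset. Dark photons make up at least a tenth of the total if $\epsilon/(1-\epsilon)\le18m_X/m$, and they dominate if $\epsilon/(1-\epsilon)<2m_X/m$. By eq.~\eqref{eps}, either condition is met at any small mass ratio once $\alpha/\alpha_c$ is large enough. The limit $m_X/m\gtrsim10^{-3}$ of ref.~\cite{Zhang} reflects the residual axion density at the parameters simulated there.

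\subsection{Benchmark results}

Define $D=1/(b\,a_{\rm osc})$. For $b=1$, this is the expansion factor between the onset of oscillations and $t_*$. Then $\rho_*/H_*=m^2f^2/(DH_{\rm osc})$, and eq.~\eqref{alphac} becomes
\begin{equation}
\label{num}
\alpha_c\simeq77\,\Big(\frac L{100}\Big)^{1/2}\Big(\frac D3\Big)^{1/2}\Big(\frac{0.5}\chi\Big)^{1/2}\Big(\frac{H_{\rm osc}}m\Big)^{1/2}.
\end{equation}
Lattice studies find a matter-like state after fragmentation when the minimum is quadratic~\cite{LA}. The runs of ref.~\cite{Zhang} start at $H=10m$, have $H_{\rm osc}\sim0.01m$, and show oscillons after a total expansion by about $90$. This corresponds to $D\simeq3$ for $b\simeq1$. At such a short delay eq.~\eqref{num} gives $\alpha_c>2$, so our result does not conflict with the threshold seen in those runs.

Longer delays follow from larger misalignments $\phi_0$. Taking the first zero crossing as the onset, we show in appendix~\ref{app:onset} that
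\begin{equation}
\label{onset}
\frac{H_{\rm osc}}m\le\frac{f^2}{\phi_0^2}\quad\text{for }V_{\rm I},\qquad
\frac{H_{\rm osc}}m\le\frac1{\pi\cosh(\phi_0/\sqrt2f)}\quad\text{for }V_{\rm II}.
\end{equation}
With the reference values in eq.~\eqref{num}, $V_{\rm I}$ gives $\alpha_c\le77f/\phi_0$. The results for $V_{\rm II}$ are in table~\ref{tab}. For $\phi_0\gtrsim20f$ they lie below both conditions of ref.~\cite{Zhang}, namely $\alpha\gtrsim2$ for oscillons and $\alpha\phi_0/f\gtrsim5$ for broad resonance.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
$\phi_0/f$ & 15 & 20 & 25 & 30\\ \hline
$H_{\rm osc}/m$ & $1.6\times10^{-5}$ & $4.6\times10^{-7}$ & $1.3\times10^{-8}$ & $3.9\times10^{-10}$\\
$\alpha_c$ & 0.30 & 0.052 & 0.0089 & 0.0015\\
$\alpha_c\phi_0/f$ & 4.6 & 1.0 & 0.22 & 0.045
\end{tabular}
\caption{Upper bounds for $V_{\rm II}$ with $L=100$, $\chi=1/2$ and $D=3$. The value of $D$ is extrapolated from shorter delays, and $\alpha_c$ scales as $D^{1/2}$.}
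\label{tab}
\end{table}

As an example, take these reference values with $\alpha=0.1$, $m_X=0.1m$ and $\zeta=1$. For $\phi_0=25f$, the mass correction gives $\alpha_c\le0.010$. Then $\epsilon\le0.35$, and dark photons are at least $27\%$ of the relic. For $\phi_0=30f$ we obtain $\epsilon\le0.16$, and they are more than half of it.

In the first case, with $m_X=10^{-6}\,$eV, $H_{\rm osc}\simeq10^{-8}m$ and $b=1$, the total matches the observed DM density for $f\simeq(1\text{--}2)\times10^7\,$GeV. Oscillations start at $T\simeq15\,$MeV, and $a_f$ is reached at $T\simeq70\,$keV. At that time eq.~\eqref{depletion} limits the mean kinetic energy per dark photon to $1.4\,m_X$.

\section{Dark photon production from cold fragments}
\label{sec:cold}

In deriving eq.~\eqref{master} we discarded the term $K_+N'$, through which each dark photon populates the mode of its partner. For cold fragments this term can be kept exactly, and it lowers the threshold parametrically.

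\subsection{Linear instability analysis}

Consider nonrelativistic waves or weakly bound clumps, with $P\sim mv$ and $\Omega=m+\mathcal O(mv^2)$. Let $h$ be the normalized, even distribution of one velocity component $P_z/m$, and let $y=2k/m-1$. At leading order in $v$, the kernel $K_-$ vanishes and $K_+=\frac\pi{16}g^2m\rho_\phi\,h(y)\,\delta(k+k'-m)$; see appendix~\ref{app:kin}. Before backreaction, eq.~\eqref{kinetic} reduces to
\begin{equation}
\label{cold}
(\partial_\ell-\partial_y)N(y)=\tau\,h(y)\,G(y),\qquad G(y)=N(y)+N(-y),\qquad \tau=\frac{\pi g^2\rho_\phi}{4mH}.
\end{equation}

The optical depth $\tau$ also controls a homogeneous field. There a mode crosses the band at the rate $|\dot k|=Hm/2$, so by eq.~\eqref{hom} it is amplified by $\e^\tau$. Conversion of a homogeneous axion thus requires $\tau\gtrsim L$, which is the known criterion~\cite{KT,AGJS}.

Now integrate eq.~\eqref{cold} along its characteristics, starting from $N=1/2$. The mode at $y$ collects the source at all $y'>y$. Because $hG$ is even, the mode at $-y$ collects the source at all $y'<y$. Their sum obeys the renewal equation
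\begin{equation}
\label{renewal}
G(\ell,y)=1+\int dy'\,h(y')\,\tau(\ell')\,G(\ell',y'),\qquad \ell'=\ell-|y-y'|,
\end{equation}
where $\tau(\ell')=0$ for $\ell'<0$. The two members of a pair together cross the full optical depth, wherever in the band they were created. Each decay therefore stimulates $\tau$ further decays.

To solve eq.~\eqref{renewal}, let $y_0=y$, draw $y_1,y_2,\dots$ independently from $h$, and define $T_j=\sum_{i=1}^j|y_i-y_{i-1}|$ with $T_0=0$. For constant $\tau$, iteration gives
\begin{equation}
G(\ell,y)=\sum_{j\ge0}\tau^j\,{\rm Prob}(T_j\le\ell).
\end{equation}
If $\tau<1$, then $G$ increases to $1/(1-\tau)$, and the modes leaving the band have
\begin{equation}
\label{pole}
n_{\rm out}=\frac\tau{1-\tau}.
\end{equation}
If $\tau>1$, the sum grows exponentially with $\ell$, because $T_j/j$ tends to
\begin{equation}
\Delta=\iint dy\,dy'\,h(y)h(y')\,|y-y'|\sim v .
\end{equation}
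For example, when $h={\rm sech}^2(y/\Delta)/2\Delta$, the growing mode is $G=\e^{\lambda\ell}\,{\rm sech}^{\tau-1}(y/\Delta)$ with $\lambda=(\tau-1)/\Delta$. This can be checked in the differential form of the mode equation, $(\lambda^2-\partial_y^2)G=2\lambda\tau hG$.

Above $\tau=1$, redshift therefore fails to stop the growth. The effect has a counterpart in inhomogeneous plasmas, where randomness turns the finite convective gain of Rosenbluth~\cite{Rosenbluth} into an absolute instability~\cite{NK,LPP}.

\subsection{Threshold in the expanding universe}

During radiation domination $\tau=\tau_*/a$. For bound clumps $h$ is fixed, and eq.~\eqref{renewal} applies with $\tau=\tau_*\e^{-\ell}$. For free waves $h$ narrows as $1/a$. Replacing $y$ by $ay$ and $\ell$ by $a-1$ restores eq.~\eqref{cold} with fixed $h$ and $\tau=\tau_*/(1+\ell)$. In both cases
\begin{equation}
\tau_*\e^{-\ell}\le\tau(\ell)\le\tau_* .
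\end{equation}
For $\tau_*<1$ it follows that $G\le1/(1-\tau_*)$, and there is no runaway growth.

For $\tau_*>1$, consider the yield $Y=\int d\ell\,dy\,\tau hG$. The final comoving number of dark photons is at least $m^3Y/8\pi^2$. Iterate eq.~\eqref{renewal}, now drawing $y_0$ from $h$ as well, and label each chain from its earliest decay. This gives
\begin{equation}
Y=\sum_{J\ge1}\int_0^\infty d\ell_0\,\Big\langle\prod_{i=0}^{J-1}\tau(\ell_0+T_i)\Big\rangle
\ge\sum_{J\ge1}\frac{\tau_*^J}{J}\,\e^{-\Delta J(J-1)/2},
\end{equation}
where we used Jensen's inequality and $\av{T_i}=i\Delta$. Keep only the integer $J=x+\delta$, with $x=(\ln\tau_*)/\Delta$ and $0\le\delta<1$. Its exponent is $\frac\Delta2(x+\delta)(x+1-\delta)\ge\Delta x^2/2$, so
\begin{equation}
Y\ge\frac1J\exp\frac{(\ln\tau_*)^2}{2\Delta}.
\end{equation}
The axions can supply at most $2\rho_*/m$ dark photons, which requires $Y<\e^L$. The growth therefore reaches backreaction whenever
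\begin{equation}
\label{coldcrit}
(\ln\tau_*)^2\ge2\Delta\,(L+\ln J).
\end{equation}
As $\Delta\to0$ at fixed $L$, every $\tau_*>1$ satisfies this condition. The threshold for reaching backreaction is then sharp:
\begin{equation}
\label{alphacold}
\boxed{\;\alpha_{\rm cold}^2=\frac4\pi\,\frac{mf^2H_*}{\rho_*}.\;}
\end{equation}
This coupling is smaller than the homogeneous one by $\sqrt L\simeq10$--$14$. At $\Delta=10^{-2}$ and $L=100$, eq.~\eqref{coldcrit} is already met by $\tau_*=4.3$.

The limit must respect eq.~\eqref{valid}, which here reads $H_*/m\ll\Delta^3$, so it does not approach a homogeneous field. Compact oscillons have $\Delta$ of a few tenths and should be treated with the bound of section~\ref{sec:general}.

\section{Discussion and conclusions}
\label{sec:disc}

Axion self-resonance does not force the coupling to dark photons to be of order unity. For any flattened potential, the fragments amplify dark photons collectively, at an integrated rate no smaller than $\pi g^2\av{\phi V'}/16$. Above the coupling in eq.~\eqref{alphac}, a definite fraction of the axions is permanently converted. For cold fragments, the threshold falls further to eq.~\eqref{alphacold}. A sufficiently delayed axion can thus produce dark photon DM with an ordinary loop-sized coupling.

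The inequalities are exact consequences of eq.~\eqref{kinetic} and the stated conditions, while that equation is itself a leading-order approximation. The condition $\alpha>\alpha_c$ is sufficient, and we do not expect either $\alpha_c$ or the exponent $\nu$ to be optimal.

The main quantity we have not computed is $D$, which relates $\alpha_c$ to the initial misalignment. The delays in table~\ref{tab} are much longer than those simulated in ref.~\cite{Zhang}, and oscillon decay or a turbulent cascade could make $D$ larger than $3$. The entry for $\phi_0=25f$ stays below $1/2\pi$ up to $D\simeq900$. Moreover, $\alpha_c\to0$ whenever $D$ grows more slowly than $m/H_{\rm osc}$. As a rough estimate, free turbulence raises typical momenta as $t^{1/7}$ or $t^{1/5}$~\cite{MT}. A gas with momenta $P\gg m$ has $D\sim(P/m)^2$, so the faster of these cascades would still give $\alpha_c\propto(H_{\rm osc}/m)^{3/10}$. By eq.~\eqref{virial}, the required input can be read from the energy components of an axion-only simulation.

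Two further constraints apply. On an exponential plateau the abundance depends on $\phi_0$ through $H_{\rm osc}^{-3/2}$. Inflation at a Hubble rate $H_{\rm I}$ then induces $\delta_{\rm iso}\simeq H_{\rm I}/2\pi f$, and $\delta_{\rm iso}\lesssim10^{-5}$ requires $H_{\rm I}\lesssim6\times10^{-5}f$. Later production also strengthens the free-streaming bound on $m_X$, whose precise value needs the final spectrum. Finally, we have treated $m_X$ as a Proca or Stueckelberg mass. A Higgs origin would add the constraints from defect formation discussed in ref.~\cite{CW}.

\appendix

\section{Derivation of the kinetic equation}
\label{app:kin}

In a classical axion background, the first-order amplitude to create two dark photons is proportional to $g\,\tilde\phi(k+k')\,\epsilon^{\mu\nu\rho\sigma}k_\mu e^*_\nu k'_\rho e'^*_\sigma$, where $e$ and $e'$ are polarization vectors. The scattering amplitude follows from $k'\to-k'$. For a fixed helicity of the first particle, the squared contraction summed over the second is $(k_\mu k'^\mu)^2=s^2/4$. Averaging $|\tilde\phi|^2$ gives $S$ times the spacetime volume, without any assumption of Gaussianity.

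A classical field drives each process and its inverse equally. The Bose factors are therefore $(1+n)(1+n')-nn'=N+N'$ for pairs and $n'(1+n)-n(1+n')=N'-N$ for scattering. The golden rule gives
\begin{equation}
\dot n\big|_{\rm coll}=\frac1{2k}\sum_\pm\int\frac{d^3k'}{(2\pi)^3\,2k'}\,\frac{g^2s^2}4\,S\big(k\pm k',|\mathbf k\pm\mathbf k'|\big)\,(N'\pm N).
\end{equation}
With $d^3k'=2\pi k'dk'\,P\,dP/k$, this yields eq.~\eqref{kernels}.

Two dark photons can also create an axion in an empty mode. This adds $2\pi\delta(s-m^2)$ to $S$ in the annihilation term $-nn'$. The mass shell is accessible when $4kk'>m^2$, and $\int P\,dP\,2\pi\delta(s-m^2)=\pi$ then gives eq.~\eqref{sigma}.

As a check, free axions with occupation number $F$ have $S=2\pi\delta(s-m^2)F$. Equation~\eqref{kinetic} becomes the usual Boltzmann equation for $\phi\leftrightarrow XX$,
\begin{equation}
\dot n\big|_{\rm coll}=\frac{g^2m^4}{64\pi k^2}\int_{m^2/4k}^\infty dk'\,\big\{F\,(1+n+n')-nn'\big\},
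\end{equation}
with $F$ evaluated at energy $k+k'$. Its spontaneous term reproduces the decay rate $g^2m^3/64\pi$.

For cold fragments, $S\simeq(\pi/m)\,\delta(\Omega-m)F(P)$ at positive frequency. The velocity distribution is given by
\begin{equation}
\frac{\rho_\phi}m\,h(y)=\frac m{4\pi^2}\int_{m|y|}^\infty P\,dP\,F(P).
\end{equation}
Inserting these relations into eq.~\eqref{kernels}, with $s\simeq m^2$ and $|k-k'|=m|y|$, gives the kernel used in section~\ref{sec:cold}.

\section{Onset of oscillations}
\label{app:onset}

For a field released from rest, Hubble friction reduces the speed at each value of $\phi$. The first zero crossing therefore occurs at
\begin{equation}
t_{\rm osc}\ge\int_0^{\phi_0}\frac{d\phi}{\sqrt{2\{V(\phi_0)-V(\phi)\}}}.
\end{equation}
For $V_{\rm I}$,
\begin{equation}
2\{V(\phi_0)-V(\phi)\}=\frac{4m^2f^4(\phi_0^2-\phi^2)}{(2f^2+\phi^2)(2f^2+\phi_0^2)}\le\frac{4m^2f^4(\phi_0^2-\phi^2)}{\phi^2\phi_0^2},
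\end{equation}
so $t_{\rm osc}\ge\phi_0^2/(2mf^2)$. For $V_{\rm II}$, put $\theta=\phi/\sqrt2f$. The frictionless solution is $\sinh\theta=\sinh\theta_0\cos(mt/\cosh\theta_0)$, so $t_{\rm osc}\ge\pi\cosh\theta_0/(2m)$. Equation~\eqref{onset} follows from $H_{\rm osc}=1/(2t_{\rm osc})$.

\end{document}
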